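\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,enumerate}
\usepackage{hyperref}

\newtheorem*{teoA}{Theorem A}
\newtheorem*{teoB}{Theorem B}
\newtheorem*{teoC}{Theorem C}
\newtheorem*{teoD}{Theorem D}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\UU}{\mathbb U}
\newcommand{\LL}{\mathcal L}
\newcommand{\PR}{\mathrm{Pr}}
\newcommand{\SF}{\mathrm{SF}}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\SU}{SU}
\newcommand{\ind}{\mathop{\raisebox{-.5ex}{\ooalign{$\smile$\cr\hidewidth\raisebox{.8ex}{$|$}\hidewidth\cr}}}}

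\begin{document}

\title{Amalgamation and arithmetic progressions in simple theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Martin-Pizarro and Palac\'in proved a form of Roth's theorem for definable sets in supersimple abelian groups of rank $1$ without involutions. We remove the assumptions on the rank and on the involutions, and settle the case of longer progressions. In a simple theory with $n$-amalgamation, generic subsets of abelian groups contain progressions of length $n$, and homothetic copies of every pattern with $n$ points. No pattern with more points is guaranteed. In particular, some supersimple expansion of $(\Z,+)$ of rank $1$ defines an infinite set without progressions of length $4$. We also classify the polynomial patterns which amalgamation forces in algebraically closed fields of characteristic $0$, and treat non-abelian groups.
\end{abstract}

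\maketitle

\section*{Introduction}

By the theorems of Roth \cite{Roth} and Szemer\'edi \cite{Sz}, a set of integers of positive upper density contains arithmetic progressions of every length $n$ (in short, $n$-AP's). The same principle holds for finite patterns in $\Z^d$ \cite{FK} and for polynomial patterns \cite{BL}. A group definable in a simple theory carries its own notion of largeness, \emph{genericity}, and generic sets may well have density $0$. For instance, under Dickson's conjecture the structure $(\Z,+,\PR)$, where $\PR$ consists of the primes and their negatives, is supersimple of rank $1$ \cite{KS}, so $\PR$ is generic. The expansion $(\Z,+,\SF)$ by the square-free integers is supersimple of rank $1$ unconditionally \cite{BT}.

Martin-Pizarro and Palac\'in \cite[Theorem A]{MPP} obtained Roth's theorem for this notion of largeness, using a result of Pillay, Scanlon and Wagner \cite{PSW}. They showed that if $G$ is a supersimple abelian group of rank $1$ without involutions and $X\subset G$ is definable, then all but finitely many points of $X$ start infinitely many $3$-AP's in $X$. We determine here how far this statement extends. The rank and the involutions play no role, whereas the length is governed by higher amalgamation.

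We use a weak and a complete version of $n$-amalgamation (Definition \ref{D:amalg}). Every simple theory has both for $n=3$. Given $F\subset \Z^d$ and an element $g$ of an abelian group $G$, write $gF\subset G^d$ for the set of all $(m_1g,\dots,m_dg)$ with $(m_1,\dots,m_d)$ in $F$.

\begin{teoA}[cf.\ Theorem \ref{T:Main} and Corollary \ref{C:Main}]
Let $G$ be an abelian group and $X$ a subset of $G^d$, both definable over a model $M$ of a simple theory with weak $n$-amalgamation. Let $F\subset\Z^d$ contain $0$ and have at most $n$ elements. For every $x$ in $X$ generic over $M$, there is some $g$ in $G$ generic over $M,x$ with $x+gF\subset X$.

In particular, if $G$ is supersimple of rank $1$ and $d=1$, then all but finitely many points of $X$ start infinitely many $n$-AP's in $X$.
\end{teoA}

For $n=3$ the only assumption is simplicity, and we obtain $3$-AP's as well as corners $(x,y),(x+g,y),(x,y+g)$. Corners were studied for stable relations in \cite{MPPW}, while \cite{MPP} deals with skew-corners. One would like to drop the amalgamation hypothesis for $n\ge4$. This is impossible, and the bound $|F|\le n$ is exact for every $n$ and every pattern.

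\begin{teoB}[cf.\ Theorem \ref{T:Sharp} and Corollary \ref{C:Z}]
For every $n\geq 3$ there is an infinite set $P\subset \Z$ without non-trivial $(n+1)$-AP's such that $(\Z,+,1,P)$ is supersimple of rank $1$ and has complete $n$-amalgamation.

More generally, let $G$ be a countable torsion-free supersimple abelian group of rank $1$, in a countable language, with complete $n$-amalgamation. If $F\subset\Z^d$ is finite and $|F|>n$, then $G$ has a supersimple expansion of rank $1$ with complete $n$-amalgamation in which some generic subset of $G^d$ contains no set $x+gF$ with $g\neq0$.
\end{teoB}

Corollary \ref{C:Class} gives the exact answer in the presence of torsion as well.

The theorem of Martin-Pizarro and Palac\'in is proved in \cite[Theorem 1.19]{MPP} for the triples $x,xg,gxg$ in a possibly non-abelian group of rank $1$, provided that $X$ has generically distinct squares. We remove these two hypotheses too. However, the difference $g$ can no longer be chosen generic.

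\begin{teoC}[cf.\ Theorem \ref{T:Nonab} and Proposition \ref{P:Nonab}]
Let $G$ be an infinite group and $X$ a subset of $G$, both definable over a model $M$ of a simple theory. Assume that the theory is supersimple, or that $G$ has an infinite abelian subgroup. For every $x$ in $X$ generic over $M$, there are infinitely many $g$ with $xg$ and $gxg$ in $X$. There is a supersimple nilpotent group of rank $3$ with a generic subset $X$ for which no such $g$ is generic.
\end{teoC}

We do not know whether the first assertion holds for a group without infinite abelian subgroups in a simple theory which is not supersimple, nor whether such an infinite group exists.

As for the polynomial Szemer\'edi theorem, only its linear cases survive.

\begin{teoD}[cf.\ Theorem \ref{T:Poly}]
Let $n\ge3$ and let $\phi_1,\dots,\phi_k$ in $\Q[t]^d$, with $k\ge 2$, be distinct and vanish at $0$. The following are equivalent.
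\begin{enumerate}[(a)]
\item In every simple expansion with complete $n$-amalgamation of an algebraically closed field $K$ of characteristic $0$, every generic definable subset of $K^d$ contains a translate of $\{\phi_1(g),\dots,\phi_k(g)\}$ for infinitely many $g$.
\item We have $k\le n$, and all coordinates of the $\phi_i-\phi_1$ are scalar multiples of a single polynomial.
\end{enumerate}
\end{teoD}

Finally, it is left open in \cite{MPP} whether the progressions in $(\Z,+,\PR)$ and $(\Z,+,\SF)$ can be taken with positive difference. Proposition \ref{P:Primes} shows that they can, for every length, by an elementary argument independent of the above.

Our methods have the following sources. The change of variables behind Theorem A comes from the deduction of Szemer\'edi-type theorems from removal lemmas \cite{RS,FR,Sol}, and we let amalgamation take the place of removal. Evans \cite{Ev} used hypergraph removal to prove a property close to our weak amalgamation for measurable structures. He explained its relation to Szemer\'edi's theorem, and showed that it fails in some Hrushovski constructions of rank $1$. Our counterexamples combine the generic predicates of Chatzidakis and Pillay \cite{CP} with the idea behind the generic clique-free hypergraphs \cite{Hr} (see also \cite{Pal}).

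\section{Simplicity and higher amalgamation}\label{S:Pos}

We work in a sufficiently saturated and homogeneous model $\UU$ of a complete simple theory $T$, and refer to \cite{Wa} for the basic properties of non-forking independence $\ind$. Algebraic closure is taken in the real sort. Given $a_1,\dots,a_n$, we write $a_{\ne i}$ for $(a_j)_{j\ne i}$.

\begin{definition}\label{D:amalg}
The theory $T$ has \emph{weak $n$-amalgamation} if, for every model $M$ and all finite tuples $a_1,\dots,a_n$ any $n-1$ of which are independent over $M$, there are $b_1,\dots,b_n$ independent over $M$ with $b_{\neq i}\equiv_M a_{\ne i}$ for every $i$.

An \emph{$m$-system} over an algebraically closed set $C$ is a family of complete types $p_s(x_s)$ over $C$, indexed by the proper subsets $s$ of $\{1,\dots,m\}$, such that:
\begin{itemize}
\item $x_s\cap x_t=x_{s\cap t}$, and $p_s\subset p_t$ whenever $s\subset t$;
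\item if $a_s$ realizes $p_s$, then the subtuples $(a_{\{i\}})_{i\in s}$ are independent over $C$, and $a_s$ enumerates $\acl(C,(a_{\{i\}})_{i\in s})$ without repetitions.
\end{itemize}
A \emph{solution} is a realization of $\bigcup_s p_s$ in which $a_{\{1\}},\dots,a_{\{m\}}$ are independent over $C$. The theory has \emph{complete $n$-amalgamation} if every $m$-system over a model with $2\le m\le n$ has a solution.
\end{definition}

Solving $2$-systems amounts to the extension property, and solving $3$-systems amounts to the independence theorem. Hence every simple theory has complete $3$-amalgamation.

\begin{remark}\label{R:weak}
Complete $n$-amalgamation implies weak $n$-amalgamation. Indeed, given $M$ and $a_1,\dots,a_n$, set $D_s=\acl(M,(a_i)_{i\in s})$ for each proper subset $s$. Take a variable $x_{t,e}$ for each $e$ in $D_t\setminus\bigcup_{t'\subsetneq t}D_{t'}$, and let $x_s$ consist of the $x_{t,e}$ with $t\subset s$. By independence, $D_t\cap D_{t'}=D_{t\cap t'}$ for $t,t'\subset s$, so $x_{t,e}\mapsto e$ enumerates $D_s$ without repetitions. The types of these enumerations form an $n$-system, and a solution provides $b_1,\dots,b_n$.

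Complete amalgamation is often defined using imaginary algebraic closure or bounded closure \cite{dPKM,Pal}. These versions imply weak $n$-amalgamation by the same argument.
\end{remark}

\begin{example}\label{E:amalg}
Stable theories \cite{dPKM}, pseudo-finite fields \cite{Hr} and the completions of ACFA \cite{CH} have weak $n$-amalgamation for all $n$. Algebraically closed fields, being stable with elimination of imaginaries, have complete $n$-amalgamation for all $n$.
\end{example}

Let $G$ be a group definable over a model $M$, and let $A\supset M$. An element $g$ of $G$ is \emph{generic} over $A$ if $hg\ind_M A,h$ for every $h$ in $G$ with $h\ind_A g$. A definable subset of $G$ is \emph{generic} if it contains an element generic over its parameters. We denote by $G^{00}_M$ the smallest subgroup of bounded index type-definable over $M$.

\begin{fact}[{\cite{Pi} and \cite[Sections 4.1 and 5.4]{Wa}}]\label{F:gen}
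Let $M\subset A\subset B$.
\begin{enumerate}[(a)]
\item Generic elements over $A$ exist. An element $g$ is generic over $B$ if and only if it is generic over $A$ and $g\ind_AB$.
\item If $g$ is generic over $A$, then so are $g^{-1}$ and $hgh'$, for $h,h'$ in $G\cap\dcl(A)$.
\item The subgroup $G_M^{00}$ is normal, and elements with the same type over $M$ lie in the same coset.
\item If $T$ is supersimple, then $g$ is generic over $A$ if and only if $\SU(g/A)=\SU(G)$.
\end{enumerate}
\end{fact}

We will use (a) and (b) without further mention. Weak amalgamation allows us to replace a tuple with product $1$ by a tuple with generic product, without changing the type of any proper subtuple.

\begin{lemma}\label{L:Key}
Assume that $T$ has weak $n$-amalgamation, with $n\ge2$, and let $G$ and $H$ be groups definable over $M$. Let $u$ in $H^n$ satisfy $u_1\cdots u_n=1$, with $u_1,\dots,u_{n-1}$ generic and independent over $M$. Let $z$ in $G$ be generic over $M,u$. Then there is some $v$ in $H^n$ such that:
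\begin{enumerate}[(i)]
\item $v_{\ne i}\equiv_{M,z}u_{\ne i}$ for every $i$;
\item $z$ is generic over $M,v$;
\item the product $v_1\cdots v_n$ is generic in $H$ over $M$ and lies in $H^{00}_M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $z\ind_Mu$, there is a model $N$ containing $M,z$ with $N\ind_Mu$. So $u_1,\dots,u_{n-1}$ are generic and independent over $N$. For $i<n$, the element $u_n$ is a two-sided translate of $u_i^{-1}$ by words in the $u_j$ with $j\ne i,n$. It is therefore generic over $N$ together with these $u_j$. Thus any $n-1$ entries of $u$ are independent over $N$.

Weak amalgamation over $N$ yields $v_1,\dots,v_n$, generic and independent over $N$, satisfying (i). In particular $v\ind_MN$, which gives (ii). The product $v_1\cdots v_n$ is generic because $v_n$ is generic over $M,v_{\neq n}$. By Fact \ref{F:gen}(c), it is congruent to $u_1\cdots u_n=1$ modulo $H^{00}_M$.
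\end{proof}

\begin{theorem}\label{T:Main}
Assume that $T$ has weak $n$-amalgamation. Let $G$ and $H$ be groups and $\alpha_1,\dots,\alpha_{n-1}\colon H\to G$ homomorphisms, all definable over $M$, such that $\alpha_i(H)$ centralizes $\alpha_j(H)$ for $i\ne j$. For every $x$ in $G$ generic over $M$, there is some $g$ in $H_M^{00}$, generic in $H$ over $M,x$, such that
\[
x,\quad \alpha_1(g)x,\quad \alpha_1(g)\alpha_2(g)x,\quad\dots,\quad \alpha_1(g)\cdots\alpha_{n-1}(g)x
\]
all have the same type over $M$.
\end{theorem}

\begin{proof}
For $w$ in $H^n$ and $1\le i\le n$, set
\[
\theta_i(w)=\prod_{1\le j<i}\alpha_j(w_1\cdots w_j)\cdot\prod_{i\le j<n}\alpha_j(w_{j+1}\cdots w_n)^{-1}.
\]
This expression does not involve $w_i$. Write $\pi(w)=w_1\cdots w_n$. As $w_1\cdots w_j=\pi(w)(w_{j+1}\cdots w_n)^{-1}$ and the images commute, we have
\begin{equation}\label{E:theta}
\theta_i(w)=\alpha_1(\pi(w))\cdots\alpha_{i-1}(\pi(w))\cdot\theta_1(w).
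\end{equation}

Choose $u_1,\dots,u_{n-1}$ in $H$ generic and independent over $M,x$, and define $u_n$ by $\pi(u)=1$. Then $x$ is generic over $M,u$, and so is $z=\theta_1(u)^{-1}x$. By \eqref{E:theta}, we have $\theta_i(u)z=x$ for every $i$.

Take $v$ as in Lemma \ref{L:Key}, and set $g=\pi(v)$ and $y_i=\theta_i(v)z$. Since $\theta_i$ does not involve the $i$-th variable, (i) gives $y_i\equiv_Mx$. By \eqref{E:theta}, we have $y_i=\alpha_1(g)\cdots\alpha_{i-1}(g)y_1$. By (ii), the element $y_1$ is generic over $M,v$, so $g\ind_My_1$. Hence $g$ is generic over $M,y_1$ and lies in $H^{00}_M$, by (iii). It remains to apply an automorphism over $M$ sending $y_1$ to $x$.
\end{proof}

By a \emph{supersimple group of rank $1$} we mean, as in \cite{MPP}, a group, possibly with additional structure, whose universe has $\SU$-rank $1$. Supersimple theories of rank $1$ eliminate $\exists^\infty$ \cite[Lemma 1.6]{MPP}.

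\begin{cor}\label{C:Main}
Theorem A holds, and $g$ can be taken in $G_M^{00}$. If $G$ is supersimple of rank $1$, then for every definable $X\subset G$ and every definable subgroup $H$ of finite index, the set
\[
\{x\in X\mid \text{only finitely many $g$ in $H$ have } x+g,\dots,x+(n-1)g\in X\}
\]
is definable and finite.
\end{cor}

\begin{proof}
List $F$ as $f_1=0,f_2,\dots,f_n$, with repetitions if necessary, and apply Theorem \ref{T:Main} to the homomorphisms $G\to G^d$ given by $\alpha_j(g)=g(f_{j+1}-f_j)$.

In rank $1$, the displayed set is definable over any model $M$ over which $X$ and $H$ are defined. If it were infinite, it would contain some $x$ generic over $M$. The element $g$ obtained for $F=\{0,\dots,n-1\}$ lies in $G^{00}_M\subset H$ and has infinitely many conjugates over $M,x$, a contradiction.
\end{proof}

The next result needs no amalgamation hypothesis, and gives the first half of Theorem C.

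\begin{theorem}\label{T:Nonab}
Let $G$ be an infinite group definable over $M$. Assume that $T$ is supersimple, or that $G$ has an infinite abelian subgroup. For every $x$ generic over $M$, there are infinitely many $g$ in $G^{00}_M$ with $x\equiv_Mxg\equiv_Mgxg$.
\end{theorem}

\begin{proof}
Any $g$ with $x\equiv_M xg$ lies in $G_M^{00}$. So it suffices to find one $g$ outside $\acl(M,x)$ with $x\equiv_Mxg\equiv_Mgxg$.

Suppose first that $T$ is supersimple. If $x$ is not algebraic over $M,x^2$, choose $y\equiv_{M,x^2}x$ outside $\acl(M,x)$. Then $g=x^{-1}y$ satisfies $xg=y$ and $gxg=x^{-1}y^2=x$.

Otherwise $\SU(x^2/M)=\SU(x/M)$, so $x^2$ is generic, and we argue as in \cite{PSW,MPP}. For $u$ generic over $M,x$, the elements $u,ux,ux^2$ are generic and pairwise independent over $M$. Weak $3$-amalgamation gives independent generics $v_1,v_2,v_3$ such that $a=v_1^{-1}v_2$ and $c=v_2^{-1}v_3$ realize $\tp(x/M)$, while $ac\equiv_Mx^2$. So $ac=b^2$ for some $b\equiv_Mx$, and we may assume that $a=x$. For $g=x^{-1}b$ we get $xg=b$ and $gxg=c$. As $c$ is generic over $M,x$, the element $g$ is not algebraic over $M,x$.

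Suppose now that $G$ has an infinite abelian subgroup. In a group with simple theory, every abelian subgroup is contained in a definable finite-by-abelian subgroup \cite[Proposition 5.3]{Mi}. So there is an infinite definable $H\le G$ whose derived subgroup $H'$ is finite. Replacing $H$ by $C_H(H')$, we may assume that $H'$ is central in $H$. After conjugating $H$ by an automorphism over $M$ and enlarging $M$ independently from $x$, we may also assume that $H$ is defined over $M$. In particular, the elements of $H'$ lie in $M$.

Choose $u_1,u_2$ in $H$ generic and independent over $M,x$. Set $u_3=(u_1u_2)^{-1}$ and $z=u_3xu_1^{-1}$, so $z$ is generic in $G$ over $M,u$. Put $\kappa=[u_1,u_2][u_1,u_3]$, where $[a,b]=a^{-1}b^{-1}ab$. For $w$ in $H^3$ define
\[
y_1(w)=w_3^{-1}z\,(w_2w_3\kappa)^{-1},\qquad y_2(w)=w_3^{-1}zw_1,\qquad y_3(w)=w_1w_2zw_1.
\]
Note that $y_i$ does not involve $w_i$. If $[w_1,w_2][w_1,w_3]=\kappa$, then the product $g=w_1w_2w_3$ equals $(w_2w_3\kappa)w_1$, whence
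\begin{equation}\label{E:gxg}
y_2(w)=y_1(w)g\quad\text{and}\quad y_3(w)=g\,y_1(w)g.
\end{equation}
For $w=u$, this shows that every $y_i(u)$ equals $x$.

Take $v$ as in Lemma \ref{L:Key}. Then $y_i(v)\equiv_Mx$ for each $i$. Moreover $[v_1,v_j]=[u_1,u_j]$ for $j=2,3$, because the latter commutators lie in $M$. So \eqref{E:gxg} holds for $w=v$ and $g=v_1v_2v_3$. Since $y_1(v)$ is generic over $M,v$, the element $g$ is generic in the infinite group $H$ over $M,y_1(v)$. We finish by sending $y_1(v)$ to $x$.
\end{proof}

Arguing as in Corollary \ref{C:Main}, we see that \cite[Theorem 1.19]{MPP} holds without its hypothesis on squares.

\section{Generic predicates omitting a configuration}\label{S:Pred}

In this section $T$ is supersimple of rank $1$, in a countable language $\LL$. Algebraic closure is then a pregeometry. The associated dimension is definable in families, and for a finite tuple $a$ we have $a\ind_CB$ if and only if $\dim(a/C,B)=\dim(a/C)$; see \cite[Section 1]{MPP}. We fix $d\ge1$ and call the elements of $\UU^d$ \emph{points}.

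\begin{definition}\label{D:conf}
A \emph{configuration} is a $\emptyset$-definable set $R$ of $k$-tuples of pairwise distinct points, with $k\ge2$, such that no entry of a tuple of $R$ has dimension $d$ over the other entries. A set of points is \emph{$R$-free} if it does not contain all the entries of any tuple of $R$.

The \emph{faces} of a sequence $a_1,\dots,a_m$ of possibly infinite tuples, independent over $C$, are the sets $D_i=\acl(C,a_{\neq i})$. We say that $R$ is \emph{$n$-indecomposable} if, for every such sequence with $2\le m\le n$, each tuple of $R$ with entries in $D_1^d\cup\dots\cup D_m^d$ has all its entries in a single $D_i^d$.
\end{definition}

\begin{remark}\label{R:pigeon}
If every tuple of $R$ is algebraic over any two of its entries, then $R$ is $(k-1)$-indecomposable. Indeed, if there are fewer than $k$ faces, then one of them contains two entries, and hence all of them.
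\end{remark}

\begin{theorem}\label{T:Omit}
Let $R$ be an $n$-indecomposable configuration, with $n\ge3$. For every countable model $M$ of $T$ there is an $R$-free set $P\subset M^d$ such that the theory of $(M,P)$ has the following properties.
\begin{enumerate}[(a)]
\item It is supersimple of rank $1$, with the same algebraic closure and the same independence relation as $T$.
\item The set $P$ has dimension $d$.
\item For $2\le m\le n$, an $m$-system has a solution whenever its $\LL$-reduct has one.
\end{enumerate}
The set $P$ does not depend on $n$.
\end{theorem}

We begin with the axioms for $P$. Let $Y$ be a set of $l$-tuples of pairwise distinct points, $\LL$-definable with parameters, and let $I\subset\{1,\dots,l\}$. For a point $e$ and a finite set $S$ of points, put
\[
Y_{i,e}=\{y\in Y\mid y_i=e\},\qquad Y_S=\{y\in Y\mid S\cup\{y_i\}_{i\in I}\text{ is not $R$-free}\}.
\]
Say that $(Y,I)$ is \emph{compatible} with a set $Q$ of points if $\dim Y\ge1$, and all the sets $Y_{i,e}$, as well as all the sets $Y_S$ with $S\subset Q$ and $|S|\le k$, have dimension less than $\dim Y$.

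Let $\LL_P$ be $\LL$ together with a $d$-ary predicate $P$. The theory $T_R$ consists of $T$, the statement that $P$ is $R$-free, and the following scheme:
\begin{itemize}
\item[$(*)$] if $(Y,I)$ is compatible with $P$, then there is some $y$ in $Y$ such that $y_i\in P$ exactly when $i\in I$.
\end{itemize}
This scheme is first-order, since dimension is definable.

\begin{lemma}\label{L:Exist}
Every countable model $M$ of $T$ expands to a model of $T_R$.
\end{lemma}

\begin{proof}
Enumerate the pairs $(Y,I)$ defined over $M$. We build increasing finite sets $Q_j\subset E_j\subset M^d$, starting with empty sets, such that $Q_j$ is $R$-free and $Q_{j+1}\cap E_j=Q_j$.

If the $j$-th pair $(Y,I)$ is not compatible with $Q_j$, change nothing. Otherwise, the finitely many sets $Y_{i,e}$ with $e\in E_j$ and $Y_S$ with $S\subset Q_j$ and $|S|\le k$ do not cover $Y$. Pick $y$ in $Y(M)$ outside their union, and set
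\[
E_{j+1}=E_j\cup\{y_1,\dots,y_l\},\qquad Q_{j+1}=Q_j\cup\{y_i\}_{i\in I}.
\]
The set $P=\bigcup_jQ_j$ is $R$-free. A pair compatible with $P$ is compatible with every $Q_j$, so $(*)$ holds.
\end{proof}

Let $(\UU,P)$ be a sufficiently saturated and homogeneous model of $T_R$. Until the end of the proof of Theorem \ref{T:Omit}, the symbols $\acl$, $\dim$ and $\ind$ refer to $T$.

\begin{lemma}\label{L:Embed}
Let $A\subset B$ be small algebraically closed sets, and let $Q\subset B^d$ be $R$-free with $Q\cap A^d=P\cap A^d$. There is an $\LL$-elementary map $\sigma$ with domain $B$, fixing $A$ pointwise, such that $\sigma(Q)=P\cap\sigma(B)^d$.
\end{lemma}

\begin{proof}
Let $b=(b_1,\dots,b_l)$ be a non-empty tuple of distinct points of $B^d\setminus A^d$. Put $I=\{i\mid b_i\in Q\}$ and $r=\dim(b/A)\ge1$. By saturation, it suffices to find, in any given $\LL(A)$-definable set $Y_0$ containing $b$, a tuple $y$ with $y_i\in P$ exactly when $i\in I$.

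Let $W$ be the set of $l$-tuples $y$ of points which satisfy one of the following:
\begin{enumerate}
\item $\dim(y/A,y_i)\ge r$ for some $i$;
\item for some $S\subset P$ with $|S|\le k$, we have $\dim(y/A,S)\ge r$ and $S\cup\{y_i\}_{i\in I}$ is not $R$-free.
\end{enumerate}
The condition $\dim(y/A,w)\ge r$ is type-definable in $(y,w)$, as it says that some $r$ coordinates of $y$ are algebraically independent over $A,w$. Hence $W$ is type-definable over $A$ in the language $\LL_P$.

We claim that no realization $y$ of $\tp_\LL(b/A)$ lies in $W$. Condition (1) fails because no $y_i$ lies in $A^d$. Suppose that $S\subset P$ is finite with $\dim(y/A,S)\ge r$, so that $y\ind_AS$. Let $\tau\colon\acl(A,b)\to\acl(A,y)$ be $\LL$-elementary over $A$ with $\tau(b)=y$. The sets
\[
\tau\big(Q\cap\acl(A,b)^d\big)\quad\text{and}\quad P\cap\acl(A,S)^d
\]
are $R$-free and agree on $A^d$, and $\acl(A,y)\cap\acl(A,S)=A$. So their union induces an $R$-free set on each of the two faces $\acl(A,y)$ and $\acl(A,S)$. By indecomposability, the union is $R$-free. It contains $S\cup\{y_i\}_{i\in I}$, so (2) fails too.

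By compactness, there is an $\LL(A)$-definable set $Y$ of dimension $r$ with $b\in Y\subset Y_0$, which is disjoint from $W$ and consists of tuples of distinct points. If some $Y_{i,e}$ had dimension $r$, then an element of dimension $r$ over $A,e$ would satisfy (1). Likewise, if some $Y_S$ with $S\subset P$ and $|S|\le k$ had dimension $r$, it would contain an element satisfying (2). Thus $(Y,I)$ is compatible with $P$, and $(*)$ provides $y$.
\end{proof}

\begin{cor}\label{C:Types}
Every $\LL$-elementary bijection between small algebraically closed sets which preserves $P$ and its complement is $\LL_P$-elementary.
\end{cor}

\begin{proof}
It suffices to show that these maps form a back-and-forth system. Given such a map $\tau\colon A\to A'$ and an element $e$, extend $\tau$ to an $\LL$-elementary map $\tau'$ on $B=\acl(A,e)$. Apply Lemma \ref{L:Embed} to $A'\subset\tau'(B)$ and $Q=\tau'(P\cap B^d)$. Then $\sigma\circ\tau'$ is the required extension. The other direction is symmetric.
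\end{proof}

\begin{lemma}\label{L:Transfer}
Let $2\le m\le n$, and let $(p_s)$ be a family of complete $\LL_P$-types over $C=\acl(C)$ with $p_s\subset p_t$ for $s\subset t$. Suppose that their $\LL$-reducts form an $m$-system which has a solution. Then some solution realizes every $p_s$.
\end{lemma}

\begin{proof}
Let $a$ be a solution of the reducts. Let $D_s$ be the set enumerated by $a_s$, and let $Q_s\subset D_s^d$ consist of the points which $p_s$ declares to be in $P$. Each $Q_s$ is $R$-free, because $a_s$ has the same $\LL$-type as a realization of $p_s$.

By independence, $D_s\cap D_t=D_{s\cap t}$, and both $Q_s$ and $Q_t$ induce $Q_{s\cap t}$ on this set. Hence $Q=\bigcup_sQ_s$ satisfies $Q\cap D_s^d=Q_s$ for every $s$. A tuple of $R$ with entries in $Q$ would lie in a single face, by indecomposability, and therefore in a single $Q_s$. So $Q$ is $R$-free.

Apply Lemma \ref{L:Embed} to $C\subset\acl(C,a)$ and $Q$. The tuple $\sigma(a)$ is again a solution of the reducts, and $\sigma(a_s)$ realizes $p_s$ by Corollary \ref{C:Types}.
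\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Omit}]
Take $P$ as in Lemma \ref{L:Exist}, and let $(\UU,P)$ extend $(M,P)$ elementarily. The relation $\ind$ is invariant under automorphisms of $(\UU,P)$. It inherits symmetry, transitivity, finite character and local character from $T$. In $T$, all $2$-systems and all $3$-systems over models have solutions. Hence Lemma \ref{L:Transfer}, applied to enumerations of the relevant algebraic closures, shows that $\ind$ satisfies extension and the independence theorem over models for $\LL_P$-types.

By the Kim--Pillay theorem \cite[Theorem 4.2]{KP}, these properties imply that $(\UU,P)$ is simple and that $\ind$ is its non-forking independence. By extension, an element outside $\acl(A)$ has infinitely many $\LL_P$-conjugates over $A$, so the two algebraic closures agree. This proves (a), and (c) is now Lemma \ref{L:Transfer}.

For (b), let $b$ be a point of dimension $d$ over $M$. The set $(P\cap M^d)\cup\{b\}$ is $R$-free, by the definition of a configuration. Lemma \ref{L:Embed} then gives a point of $P$ of dimension $d$ over $M$.
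\end{proof}

Now let $G$ be a supersimple abelian group of rank $1$. An infinite definable subgroup of $G$ has finite index, so the $p$-torsion subgroup $G[p]$ is infinite for at most one prime $p$. For a finite set $F\subset\Z^d$, let $\nu_G(F)$ be the number of classes of $F$ modulo $p$ if there is such a prime, and let $\nu_G(F)=|F|$ otherwise.

\begin{theorem}\label{T:Sharp}
Let $G$ be a countable supersimple abelian group of rank $1$, and let $F\subset\Z^d$ be finite with $\nu_G(F)>n\ge3$. There is a supersimple expansion $(G,P)$ of rank $1$, with $P\subset G^d$ generic, such that $P$ contains a translate of $gF$ for only finitely many $g$. If $G$ is torsion-free, only $g=0$ occurs. If $G$ has complete $n$-amalgamation, then so does $(G,P)$.
\end{theorem}

\begin{proof}
Choose distinct $f_0,\dots,f_n$ in $F$, pairwise incongruent modulo $p$ if some $G[p]$ is infinite. For $i\neq j$, the vector $f_i-f_j$ has a non-zero coordinate $m$ such that $G[q]$ is finite for every prime $q$ dividing $m$. Hence the homomorphism $g\mapsto g(f_i-f_j)$ has finite kernel.

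Let $R$ consist of the tuples $(x+gf_0,\dots,x+gf_n)$ with pairwise distinct entries. Any two entries determine $g$ and $x$ up to finitely many possibilities. So $R$ is a configuration, and it is $n$-indecomposable by Remark \ref{R:pigeon}. Take $P$ as in Theorem \ref{T:Omit}. It is generic by Fact \ref{F:gen}(d). If $x+gF\subset P$, then two of the points $x+gf_i$ coincide, so $g$ lies in one of the above kernels. These are trivial when $G$ is torsion-free.
\end{proof}

\begin{cor}\label{C:Class}
Let $n\ge 3$, and let $G$ be a countable supersimple abelian group of rank $1$ with complete $n$-amalgamation. The following are equivalent for a non-empty finite set $F\subset\Z^d$.
\begin{enumerate}[(a)]
\item In every supersimple expansion of $G$ of rank $1$ with complete $n$-amalgamation, every generic definable subset of $G^d$ contains a translate of $gF$ for infinitely many $g$.
\item $\nu_G(F)\le n$.
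\end{enumerate}
\end{cor}

\begin{proof}
Theorem \ref{T:Sharp} shows that (a) implies (b). Assume (b). Put $H=G[p]$ if this group is infinite for some prime $p$, and $H=G$ otherwise. There are $f_1,\dots,f_n$ with $gF=\{gf_1,\dots,gf_n\}$ for all $g$ in $H$. Now apply Theorem \ref{T:Main} to the homomorphisms $H\to G^d$ given by $g\mapsto g(f_{j+1}-f_j)$.
\end{proof}

For $n=3$ the amalgamation hypotheses are automatic. Thus the analogue of \cite[Theorem A]{MPP} for $4$-AP's holds in all supersimple expansions of $G$ of rank $1$ if and only if $G$ has a subgroup of finite index and of exponent $2$ or $3$.

\section{Progressions in expansions of the integers}\label{S:Z}

\begin{cor}\label{C:Z}
For every $n\ge3$ there is an infinite set $P\subset\Z$ without non-trivial $(n+1)$-AP's such that $(\Z,+,1,P)$ is supersimple of rank $1$, and every $m$-system with $2\le m\le n$, over any algebraically closed set, has a solution.
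\end{cor}

\begin{proof}
The theory of $(\Z,+,1)$ is superstable of rank $1$. By quantifier elimination, types are determined by linear equations and by residues modulo integers. Both $\acl(A)$ and $\dcl(A)$ equal the pure subgroup generated by $A$ and $1$.

Let $a_1,\dots,a_m$ be independent over $C=\acl(C)$. If a sum of linear forms $\sum_i\ell_i(a_i)$ lies in $C$, then so does each $\ell_i(a_i)$. Therefore $\tp(a_1,\dots,a_m/C)$ is determined by the types $\tp(a_i/C)$. As $\acl=\dcl$, any independent realizations of the types $p_{\{i\}}$ of a system over $C$ extend to a solution.

It remains to take the set $P$ constructed in Theorem \ref{T:Sharp} for $F=\{0,\dots,n\}$, and to use Theorem \ref{T:Omit}(c).
\end{proof}

This completes the proof of Theorem B. By Theorem A, every infinite definable subset of $P$ contains non-trivial $n$-AP's, and $(\Z,+,1,P)$ fails weak $(n+1)$-amalgamation.

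\begin{remark}
These examples do not rely on our use of real algebraic closure, because types over $C=\acl(C)$ are Lascar strong. To see this, let $a\equiv_Cb$, where we may assume that $a\ind_Cb$. Choose $a'$ with the Lascar type of $a$ over $C$ and $a'\ind_Ca$, and choose $b'$ likewise for $b$. The independence theorem over $C$ gives some $c$ with $c\equiv_{C,a}a'$ and $c\equiv_{C,b}b'$. So $a$, $c$ and $b$ have the same Lascar type. It follows that the bounded closure of a real set is interdefinable with its algebraic closure.
\end{remark}

The primes and the square-free integers behave differently. In the rest of this section, either $\Pi=\SF$, or $\Pi=\PR$ and we assume Dickson's conjecture. This conjecture concerns finitely many integral affine forms in one variable with positive leading coefficients. It states that they are simultaneously prime at infinitely many positive integers, unless some prime divides their product at every integer.

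\begin{fact}[{\cite{KS,BT}; see \cite{MPPexp} and \cite[Fact 2.2]{MPP}}]\label{F:QE}
The structure $(\Z,+,1,\Pi)$ is supersimple of rank $1$. Every definable subset of $\Z$ is given by a Boolean combination of equations, congruences and conditions $\ell(x)\in m\Pi$, where $m\ge1$ and $\ell$ is an integral affine form.
\end{fact}

\begin{prop}\label{P:Primes}
Let $X\subset\Z$ be definable in $(\Z,+,1,\Pi)$, and let $k\ge2$ and $s\ge1$. For all but finitely many $a$ in $X$, there are infinitely many positive multiples $g$ of $s$ with $a,a+g,\dots,a+(k-1)g$ in $X$. The number of exceptions is bounded in terms of $k$, $s$ and the formula defining $X$, independently of its parameters.
\end{prop}

\begin{proof}
Splitting into residue classes and using Fact \ref{F:QE}, we see that $X$ differs by a finite set from a finite union of sets $r+mY$, where $m\geq1$ and
\[
Y=\{t\in\Z\mid \ell_i(t)\in\Pi\text{ for }i\in I,\text{ and }\ell'_j(t)\notin\Pi\text{ for }j\in J\}
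\]
for finitely many non-constant integral affine forms. So it suffices to prove the first assertion for such a non-empty set $Y$.

If some $\ell'_j$ equals $\lambda\ell_i$ for an integer $\lambda$, then $|\lambda|\ge2$. When $\Pi=\PR$, the $j$-th condition is then redundant, and we drop it. After this, in the prime case, no $\ell_i(t)$ divides any $\ell'_j(t)$ for $|t|$ large. Indeed, the quotient is either a non-integral constant, or converges without attaining its limit.

Fix $t$ in $Y$ with $|t|$ large, and put $N=s\prod_j|\ell'_j(t)|$. For every integer $u$, the value $\ell'_j(t+Nu)$ is a multiple of $\ell'_j(t)$, so it is not in $\Pi$. We therefore only need infinitely many $u>0$ at which all the forms
\[
\mu_{i,e}(u)=\ell_i(t+eNu),\qquad i\in I,\quad 1\le e<k,
\]
take values in $\Pi$. Note that they do so at $u=0$. We may assume that $I\ne\emptyset$.

Suppose that $\Pi=\PR$. A prime $q$ which divides the product of these forms at every $u$ must be one of the $|\ell_i(t)|$. As $|t|$ is large, $q$ exceeds $s$, $k|I|$ and the absolute values of the leading coefficients of the $\ell_i$. It does not divide $N$, by the above. So each $\mu_{i,e}$ has exactly one root modulo $q$, and there are fewer than $q$ forms. Thus no such $q$ exists. Dickson's conjecture, applied after changing signs if necessary, gives the required $u$.

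Suppose that $\Pi=\SF$, where the classical square-free sieve applies. For a prime $q$, let $\omega(q)$ count the classes modulo $q^2$ at which some $\mu_{i,e}$ vanishes modulo $q^2$. Then $\omega(q)<q^2$ for all $q$, and $\omega(q)\le k|I|$ for almost all $q$. Hence $c=\prod_q(1-\omega(q)/q^2)$ is positive. For large $z$, at least $cU-O_z(1)$ integers $1\le u\le U$ avoid these classes for all $q\le z$. The primes $q>z$ exclude only $O(U/z+\sqrt U)$ of them, because the values of the forms are $O(U)$. For $z$ large enough, a positive proportion remains.

For the last assertion, note that the case $k=2$ shows that every infinite definable subset of $\Z$ is unbounded above. So $a$ is an exception exactly when the definable set of suitable $g$ in $s\Z$ is finite. By elimination of $\exists^\infty$, the exceptions form a uniformly definable family of finite sets, and therefore have bounded size.
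\end{proof}

\section{Configurations in expansions of algebraically closed fields}\label{S:Fields}

By Example \ref{E:amalg} and Theorem \ref{T:Omit}, a configuration in an algebraically closed field which is $n$-indecomposable for all $n$ can be omitted by a generic set in an expansion of rank $1$ with complete $n$-amalgamation for all $n$. The computation for $R_3$ below is a form of the classical differential test for a ternary relation to come from a group, as used in \cite{ER}.

\begin{lemma}\label{L:Poly}
Let $f$ and $h$ in $\Q[t]$ be linearly independent and vanish at $0$. In an algebraically closed field $K$ of characteristic $0$, consider
\begin{itemize}
\item the set $R_2$ of pairs $\big(y,\,y+(f(t),h(t))\big)$ of distinct points of $K^2$;
\item the set $R_3$ of triples $\big(y,\,y+f(t),\,y+h(t)\big)$ of pairwise distinct points of $K$.
\end{itemize}
Both are configurations, and they are $n$-indecomposable for all $n$.
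\end{lemma}

\begin{proof}
In $R_2$ each entry has dimension at most $1$ over the other one. In $R_3$, the parameter $t$ and the whole triple are algebraic over any two entries. So both sets are configurations.

Let $a_1,\dots,a_m$ be independent over an algebraically closed subfield $C$, with faces $D_i$. Choose a transcendence basis $B_i$ of $C(a_i)$ over $C$. The partial derivatives with respect to the elements of $B_1\cup\dots\cup B_m$ extend to commuting derivations of $\acl(C,a_1,\dots,a_m)$. An element of this field lies in $D_i$ if and only if it is killed by all the derivatives with respect to elements of $B_i$. Below, $\partial_i$ denotes one of the latter derivatives. Note that $f'$ and $h'$ are linearly independent.

Suppose that a pair in $R_2$ has its entries in $D_1^2$ and $D_2^2$ respectively, and lies in no single face. Then $t\notin D_1\cup D_2$, so we may choose $\partial_1t\neq0$ and $\partial_2t\neq 0$. Since $\partial_1\partial_2$ kills both points, we have
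\[
f''(t)\,\partial_1t\,\partial_2t+f'(t)\,\partial_1\partial_2t=0=h''(t)\,\partial_1t\,\partial_2t+h'(t)\,\partial_1\partial_2t.
\]
So the non-zero polynomial $f''h'-f'h''$ vanishes at the transcendental element $t$, which is absurd.

Suppose next that $(y_1,y_2,y_3)=(y,y+f(t),y+h(t))$ in $R_3$ lies in the union of the faces, but in no single face. Then no face contains two entries, and we may assume that $y_i\in D_i$ for $i=1,2,3$. Choose the derivations so that $\partial_1y_2$, $\partial_2y_1$ and $\partial_3y_1$ are non-zero. From $\partial_3y_3=0$ we obtain
\[
\partial_3y_1=-h'(t)\,\partial_3t,\qquad \partial_3y_2=(f'-h')(t)\,\partial_3t.
\]
Thus $t$ is transcendental, and $\partial_3y_2=\rho(t)\,\partial_3y_1$ for the non-constant rational function $\rho=1-f'/h'$. Apply $\partial_1$ to this equation. Since $\partial_1\partial_3y_1=0$ and $\partial_1y_2=f'(t)\,\partial_1t$, we get
\[
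\theta(t)=\frac{\partial_1\partial_3y_2}{\partial_1y_2\cdot\partial_3y_2},\qquad\text{where }\theta=\frac{\rho'}{\rho f'}.
\]
The right-hand side is killed by $\partial_2$. The rational function $\theta$ is non-zero and vanishes at infinity, so it is not constant. Hence $\partial_2t=0$, and so $\partial_2y_1=\partial_2y_2-f'(t)\,\partial_2t=0$, a contradiction.
\end{proof}

\begin{theorem}\label{T:Poly}
Theorem D holds. Weak $n$-amalgamation suffices for the implication from \textup{(b)} to \textup{(a)}. If \textup{(b)} fails, there is a counterexample to \textup{(a)} which is supersimple of rank $1$.
\end{theorem}

\begin{proof}
We may assume that $\phi_1=0$. Let $V\subset\Q[t]$ be the span of the coordinates of the $\phi_i$. For the counterexamples, take $K$ countable.

Suppose that $\dim V=1$. Then $\phi_i=f\cdot c_i$ for a non-constant polynomial $f$ and distinct vectors $c_i$ in $\Z^d$. The map $f\colon K\to K$ is surjective with finite fibers. So Corollary \ref{C:Main} gives (a) if $k\le n$, and Theorem \ref{T:Sharp} refutes it if $k>n$.

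Suppose that $\dim V\ge2$. If some $\phi_i$ has two linearly independent coordinates $f$ and $h$, let $P\subset K^2$ be given by Theorem \ref{T:Omit} for $R_2$. Let $X\subset K^d$ be its preimage under the corresponding projection. Then $X$ is generic, and if $x$ and $x+\phi_i(g)$ both lie in $X$, then $f(g)=0$.

Otherwise, each $\phi_i$ is of the form $f_i\cdot c_i$ with $c_i$ in $\Q^d$. There are $i$ and $j$ such that $c_i,c_j$ are non-zero and $f_i,f_j$ are linearly independent. Choose a rational linear form $\lambda$ vanishing at neither $c_i$ nor $c_j$, and put $f=\lambda\circ\phi_i$ and $h=\lambda\circ\phi_j$. Let $P\subset K$ be given by Theorem \ref{T:Omit} for $R_3$. Then $X=\lambda^{-1}(P)$ is generic. If it contains $x$, $x+\phi_i(g)$ and $x+\phi_j(g)$, then $g$ is a root of $fh(f-h)$.

In both cases only finitely many $g$ occur, so (a) fails.
\end{proof}

We finish with the second half of Theorem C. It shows that commutativity is needed in Theorem A, for either of the usual non-abelian readings of a $3$-AP.

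\begin{prop}\label{P:Nonab}
There is a supersimple theory of rank $1$, with complete $n$-amalgamation for all $n$, which defines a nilpotent group $G$ of dimension $3$ and a generic set $P\subset G$ with the following property. If $x$ and at least one of $gxg$ and $xg^2$ lie in $P$, then $g$ belongs to a fixed definable subgroup of infinite index, and $gxg=xg^2=x$.
\end{prop}

\begin{proof}
Let $K$ be a countable algebraically closed field of characteristic $2$. The map $\beta(v,v')=(vv',v{v'}^2)$ is biadditive, so
\[
(v,z)\cdot(v',z')=(v+v',\,z+z'+\beta(v,v'))
\]
makes $G=K\times K^2$ a nilpotent group. Put $\gamma(v)=\beta(v,v)=(v^2,v^3)$, and note that $\gamma$ is injective. For $x=(v,z)$ and $g=(t,w)$ we compute
\begin{equation}\label{E:char2}
xg^2=(v,\,z+\gamma(t)),\qquad gxg=(v,\,z+\gamma(v)+\gamma(v+t)).
\end{equation}
Let $R$ be the set of pairs $((v,z),(v,z'))$ with $z\ne z'$ and $z+z'=e+\gamma(t)$ for some $t$ in $K$ and some $e$ in $\{0,\gamma(v)\}$. Each entry has dimension at most $1$ over the other one, so $R$ is a configuration.

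We check that $R$ is $n$-indecomposable for all $n$. Suppose that the entries of such a pair lie in $D_1^3$ and $D_2^3$, for two faces $D_1$ and $D_2$. These fields are linearly disjoint over the algebraically closed field $E=D_1\cap D_2$, which contains $v$. Write
\[
z+e=(r^2,r^3+a),\qquad z'=(s^2,s^3+b),
\]
with $r,a$ in $D_1$ and $s,b$ in $D_2$. The equation $z+e+z'=\gamma(t)$ gives $t=r+s$ and
\[
r^2s+rs^2=a+b.
\]
If $r\notin E$, there is an $E$-linear map $\lambda\colon D_1\to E$ with $\lambda(1)=\lambda(r)=0$ and $\lambda(r^2)=1$. Extend it $D_2$-linearly to $D_1\otimes_ED_2$ and apply it to the last equation. This gives $s=\lambda(a)\in E$. So one of $r$ and $s$ lies in $E$. Hence $t$ lies in $D_1$ or in $D_2$, and that face contains both points.

Take $P$ as in Theorem \ref{T:Omit}. If $g=(t,w)$ with $t\ne0$, then both $(x,xg^2)$ and $(x,gxg)$ belong to $R$, by \eqref{E:char2}. So every $g$ as in the statement lies in $\{0\}\times K^2$, and \eqref{E:char2} gives $gxg=xg^2=x$.
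\end{proof}

\end{document}
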